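\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Dini}{\operatorname{Dini}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A short proof of the dyadic representation theorem on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

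\begin{abstract}
Hyt\"onen has shown that a singular integral form, given at first on indicators of rectangles, is an average of dyadic model operators on all of $L^p(\R^d)\times L^{p'}(\R^d)$. We give a short proof, based on the observation that the $T(1)$ condition yields an explicit integral formula for the form. This replaces the analysis of error terms and of measurability, and shows that the hypotheses introduced for these purposes can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A dyadic representation theorem writes a Calder\'on--Zygmund operator as an average, over random dyadic systems, of operators adapted to a single system. The idea grew out of the work of Figiel \cite{Fig}, of Nazarov, Treil and Volberg \cite{NTV}, and of Petermichl \cite{Pet}, and it took its general form in Hyt\"onen's proof of the $A_2$ conjecture \cite{H12}. Grau de la Herr\'an and Hyt\"onen \cite{GH} later found a more economical family of shifts, which tolerates kernels of mild regularity. Such formulas also prove the $T(1)$ theorem of David and Journ\'e \cite{DJ}. In that role they are often established only for special test functions, with the small scales left unrandomised \cite{GH,HNVW}.

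Hyt\"onen \cite{H24} removed these restrictions. For a bilinear form $\tau$ on the span of the indicators of rectangles, he characterised boundedness on $L^p\times L^{p'}$ and obtained an untruncated representation on this whole space. Much of his proof concerns the passage to the limit. Three error terms of a finite expansion are estimated, with the help of a ``semi-weak'' boundedness hypothesis. The terms of the expansion are shown to be measurable in the dyadic system, with the help of a weak measurability hypothesis. Finally the truncations are removed from the model operators, using bounds for shifts quoted from the Banach space theory of \cite{HNVW}.

The aim of this paper is a simpler proof of that theorem. Two observations shorten it.
\begin{enumerate}
\item The $T(1)$ condition determines $\tau$ by an absolutely convergent integral, which shows that $\tau(1_R,1_{R'})$ is continuous in the rectangles $R$ and $R'$. Both the convergence of the expansion and its measurability follow at once.
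\item After averaging, the whole expansion converges absolutely, term by term. Hence one application of Fubini's theorem gives the representation, and no truncated operators appear.
\end{enumerate}
The only results quoted in the proof are classical inequalities for martingales and $\BMO$. The theorem also comes out stronger. Semi-weak boundedness and weak continuity or measurability need not be assumed, and the Dini exponent $\frac12$ serves for every $p$.

Several ingredients are borrowed. The integral formula is a step function version of Meyer's commutation lemma \cite{Mey}; the new point is its use in the present problem. The expansion is the BCR algorithm of \cite{BCR,Fig}, with its terms named as in \cite{H24}. The shifts, and the insertion of an independent random factor, come from \cite{GH}. The bound $\sqrt k$ for shifts on every $L^p$ is due to Airta, Martikainen and Vuorinen \cite[\S3.1]{AMV}, and we include a proof along their lines.

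We state the theorem in \S\ref{sec:setup}, where its easy implications are also proved. The integral formula is in \S\ref{sec:formula}. For a fixed dyadic system, the expansion is derived in \S\ref{sec:BCR} and estimated in \S\ref{sec:est}. Averaging completes the proof in \S\ref{sec:concl}. The last section is a supplement. Li \cite{Li} has recently proved the $T(1)$ theorem under the classical Dini condition, by a Fourier decomposition, and we show in \S\ref{sec:Dini} that the dyadic representation holds under this condition too.

\section{Set-up and statement of the theorem}\label{sec:setup}

We give $\R^d$ the $\ell^\infty$ norm $\abs{\cdot}$ and write $\pair fg=\int fg$. Rectangles and cubes are products of bounded intervals $[s,t)$. A cube $Q$ has centre $z_Q$ and side-length $\ell(Q)$, and $\ave f_Q$ is the mean of $f$ over $Q$. Let $\I$ be the linear span of the indicators of rectangles, and let $\I_0$ consist of its elements with zero integral. Constants hidden in $\lesssim$ depend only on $d$ and $p$.

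\begin{definition}
Let $\omega:[0,\frac12]\to[0,\infty)$ be increasing. A bilinear form $\tau$ on $\I\times\I$ is a \emph{weakly defined $\omega$-Calder\'on--Zygmund operator} if there is a function $K(x,y)$, defined for $x\ne y$, such that $\abs{K(x,y)}\le c_K\abs{x-y}^{-d}$,
\begin{equation*}
\abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}\le\omega\Big(\frac{\abs{x-x'}}{\abs{x-y}}\Big)\abs{x-y}^{-d}
\end{equation*}
for $\abs{x-x'}<\frac12\abs{x-y}$, and
\begin{equation}\label{eq:kernel}
\tau(1_R,1_{R'})=\int_{R'}\int_R K(x,y)\ud y\ud x\qquad\text{for disjoint rectangles }R,R'.
\end{equation}
We put $\Norm{\omega}{\Dini^s}:=\int_0^{1/2}\omega(u)(\log\frac1u)^s\frac{\ud u}u$, and we always assume that $\Norm{\omega}{\Dini}:=\Norm{\omega}{\Dini^0}$ is finite.
\end{definition}

The integral in \eqref{eq:kernel} converges absolutely, because $\abs z^{1-d}$ is locally integrable and
\begin{equation}\label{eq:BV}
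\Norm{1_R(\cdot+z)-1_R}{1}\lesssim\ell(Q)^{d-1}\abs z\qquad\text{for a rectangle $R$ inside a cube $Q$.}
\end{equation}
For the same reason, $\iint_{P\times Q}\abs{x-y}^{-d}\ud x\ud y\lesssim\abs P$ for disjoint cubes of equal size.

For a cube $Q$ and $x\in Q$, let
\begin{equation*}
r_Q(x):=\int_{(3Q)^c}[K(x,y)-K(z_Q,y)]\ud y.
\end{equation*}
This converges absolutely, and $\abs{r_Q}\lesssim\Norm\omega\Dini$. If $h\in\I_0$ vanishes outside $Q$, define
\begin{equation}\label{eq:T1def}
\tau(1,h):=\tau(1_{3Q},h)+\pair{r_Q}h.
\end{equation}
By \eqref{eq:kernel} and $\int h=0$, this is the limit of $\tau(1_B,h)$ as the cube $B$ increases to $\R^d$, so it does not depend on $Q$. In the same way,
\begin{equation}\label{eq:T1sum}
\tau(1,h)=\sum_{n\in\Z^d}\tau(1_{Q+\ell(Q)n},h),
\end{equation}
with absolute convergence. We define $\tau(h,1)$ by exchanging the two arguments of $\tau$.

Let $\theta_i$, $i\in\Z$, be independent and uniformly distributed on $\{0,1\}^d$, with expectation $\E$. The random dyadic system $\D=\bigcup_{j\in\Z}\D_j$ is given by
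\begin{equation}\label{eq:grid}
\D_j:=\{2^{-j}([0,1)^d+n)+u_j:n\in\Z^d\},\qquad u_j:=\sum_{i>j}2^{-i}\theta_i.
\end{equation}
Let $E_jf:=\sum_{P\in\D_j}\ave f_P1_P$ and $D_j:=E_{j+1}-E_j$. For $P\in\D_j$, let $D_Pf:=1_PD_jf$, and let $P^{(k)}$ be the cube of $\D_{j-k}$ containing $P$. The Haar multiplier and the paraproducts are defined by
\begin{equation*}
\pair{\mathfrak H_\D f}g:=\sum_{P\in\D}\tau(D_Pf,D_Pg),\qquad
\pair{\Pi_{b,\D}f}g:=\sum_{P\in\D}\ave f_P\pair{D_Pb}g.
\end{equation*}

\begin{definition}\label{def:shift}
Let $k\ge2$ and $\gamma\in\Gamma:=\{(1,1),(1,0),(0,1)\}$, and put
\begin{equation*}
\Delta^1_{j,k}:=D_{j+k},\qquad\Delta^0_{j,k}:=E_{j+k}-E_j.
\end{equation*}
A \emph{generalised dyadic shift of order $k$ and type $\gamma$} is an operator with bilinear form $\sum_{S\in\D}\mathfrak a_S(f,g)$, where, for $S\in\D_j$,
\begin{equation*}
\mathfrak a_S(f,g)=\mathfrak a_S(1_S\Delta^{\gamma_1}_{j,k}f,1_S\Delta^{\gamma_2}_{j,k}g),\qquad
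\abs{\mathfrak a_S(f,g)}\lesssim\int_S(E_j\abs f+E_{j+k}\abs f)\abs g,
\end{equation*}
and the term $E_{j+k}\abs f$ is omitted if $\gamma=(1,1)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\tau$ be a weakly defined $\omega$-Calder\'on--Zygmund operator with $\Norm\omega{\Dini^{1/2}}<\infty$, and let $1<p<\infty$. Consider the following properties, in which $Q$ ranges over all cubes.
\begin{itemize}
\item[(a)] There are $b_1,b_2\in\BMO(\R^d)$ with $\tau(1,h)=\pair{b_1}h$ and $\tau(h,1)=\pair h{b_2}$ for all $h\in\I_0$.
\item[(b)] $\abs{\tau(1_Q,1_Q)}\le\Norm\tau{wbp}\abs Q$ for a finite constant $\Norm\tau{wbp}$.
\item[(c)] $\abs{\tau(1_R,1_{R'})}\le C\abs Q$ for all rectangles $R,R'\subseteq Q$, with $C$ independent of $Q$.
\item[(d)] $z\mapsto\tau(1_{Q+z},1_{Q+z})$ is continuous.
\item[(e)] $z\mapsto\tau(1_{Q+z},1_{Q+z})$ is measurable.
\end{itemize}
Then the following are equivalent:
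\begin{enumerate}
\item $\tau(f,g)=\pair{Tf}g$ on $\I\times\I$ for a bounded operator $T$ on $L^p(\R^d)$;
\item {\rm(a), (b), (c)} and {\rm(d)} hold;
\item {\rm(a), (b), (c)} and {\rm(e)} hold;
\item {\rm(a)} and {\rm(b)} hold.
\end{enumerate}
In this case there are generalised dyadic shifts $A_\D^{(\gamma,k)}$ of order $k$ and type $\gamma$ such that, for all $f\in L^p(\R^d)$ and $g\in L^{p'}(\R^d)$,
\begin{equation}\label{eq:main}
\begin{split}
\pair{Tf}g&=\E\big(\pair{\mathfrak H_\D f}g+\pair{\Pi_{b_1,\D}f}g+\pair{\Pi^*_{b_2,\D}f}g\big)\\
&\qquad+\E\sum_{\gamma\in\Gamma}\sum_{k=2}^\infty\omega(2^{-k})\pair{A_\D^{(\gamma,k)}f}g.
\end{split}
\end{equation}
The series over $k$ converges absolutely for every $\D$, and uniformly in $\D$.
\end{theorem}

\begin{remark}
The main theorem of \cite{H24} is the equivalence of (1)--(3), together with \eqref{eq:main} and its mode of convergence. It assumes $\Norm\omega{\Dini^s}<\infty$ for $s=\max(\frac1p,\frac1{p'})$. Since $s\ge\frac12$, it is contained in Theorem \ref{thm:main}.
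\end{remark}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$]
Only the first implication needs an argument. H\"older's inequality gives (b) and (c), and continuity of translations in $L^p$ and $L^{p'}$ gives (d). For (a), put $\beta_Q:=T1_{3Q}+r_Q$ on $Q$. Then $\ave{\abs{\beta_Q}}_Q\lesssim\|T\|+\Norm\omega\Dini$, and $\tau(1,h)=\pair{\beta_Q}h$ for all $h\in\I_0$ vanishing outside $Q$. Hence $\beta_Q-\beta_{Q'}$ is constant on $Q$ whenever $Q\subseteq Q'$. Adjusting constants along a sequence of cubes increasing to $\R^d$, we obtain a function $b_1$ such that $b_1-\beta_Q$ is constant on $Q$ for every $Q$. This function is in $\BMO$ and represents $\tau(1,\cdot)$. The same argument for $T^*$ gives $b_2$.
\end{proof}

From now on we assume (a) and (b) only.

\section{An integral formula for the form}\label{sec:formula}

\begin{lemma}\label{lem:formula}
For every cube $Q$ there is $\beta\in L^1(Q)$ such that, for all $f,g\in\I$ vanishing outside $Q$,
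\begin{equation}\label{eq:formula}
\tau(f,g)=\int_Q\beta fg+\int_Q\int_{3Q}K(x,y)\big(f(y)-f(x)\big)g(x)\ud y\ud x.
\end{equation}
\end{lemma}

\begin{proof}
Partition $3Q$ into finitely many rectangles $R_i$ on which $f$ and $g$ take constant values $f_i$ and $g_i$. Then
\begin{equation*}
\tau(f,g)-\tau(1_{3Q},fg)=\sum_{i,l}(f_i-f_l)g_l\,\tau(1_{R_i},1_{R_l}).
\end{equation*}
The terms with $i=l$ vanish, so by \eqref{eq:kernel} the sum is the double integral in \eqref{eq:formula}.

On the functions $h\in\I$ vanishing outside $Q$, consider the linear functional $\tau(1_{3Q},h)-\pair{b_1-r_Q}h$. By (a) and \eqref{eq:T1def}, it is zero when $\int h=0$. It therefore equals $c\int h$ for a constant $c$. Take $\beta:=b_1-r_Q+c$ and $h=fg$.
\end{proof}

\begin{lemma}\label{lem:cont}
The value $\tau(1_R,1_{R'})$ is a continuous function of the corners of the rectangles $R$ and $R'$. Consequently, for every $\D$ and all $f,g\in\I$,
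\begin{equation*}
\lim_{j\to\infty}\tau(E_jf,E_jg)=\tau(f,g).
\end{equation*}
\end{lemma}

\begin{proof}
Let $R_n\to R$ and $R'_n\to R'$, all inside one cube $Q$, and apply \eqref{eq:formula} to their indicators. These converge boundedly and almost everywhere, so the first term converges. In the second term put $y=x+z$, where $\abs z\le2\ell(Q)$. For fixed $z\ne0$, the integral in $x$ converges as $n\to\infty$, and by \eqref{eq:BV} it is $\lesssim c_K\ell(Q)^{d-1}\abs z^{1-d}$. Dominated convergence in $z$ proves the continuity.

For the limit, we may take $f=1_R$ and $g=1_{R'}$. If $c(x)$ is the lowest corner of the cube of $\D_j$ containing $x$, then
\begin{equation*}
E_j1_R(x)=2^{jd}\int_{[0,2^{-j})^d}1_R(c(x)+v)\ud v.
\end{equation*}
For each $v$, the set $\{x:c(x)+v\in R\}$ is one of the finitely many rectangles obtained by rounding the endpoints of the sides of $R$ up or down to the grid. Thus $E_j1_R$ is a convex combination of indicators of rectangles whose corners are within $2^{-j}$ of those of $R$. The same holds for $R'$, and the claim follows from the continuity.
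\end{proof}

\section{The BCR algorithm}\label{sec:BCR}

Fix $\D$. For distinct cubes $P,Q$ of the same generation and $f,g\in L^1_{\rm loc}$, put
\begin{gather*}
D^1_{P,Q}f:=D_Pf,\qquad D^0_{P,Q}f:=(\ave f_P-\ave f_Q)1_P,\qquad
t^\gamma_{P,Q}:=\tau(D^{\gamma_1}_{P,Q}f,D^{\gamma_2}_{Q,P}g),\\
t_P:=\tau(D_Pf,D_Pg)+\ave f_P\pair{D_Pb_1}g+\pair f{D_Pb_2}\ave g_P.
\end{gather*}
Property (b) and the size bound for $K$ give
\begin{equation}\label{eq:cubes}
\abs{\tau(1_P,1_Q)}\lesssim(\Norm\tau{wbp}+c_K)\abs P\qquad\text{for all }P,Q\in\D_j.
\end{equation}

\begin{lemma}\label{lem:BCR}
For $f,g\in\I$, we have
\begin{equation}\label{eq:BCR}
\tau(f,g)=\sum_{j\in\Z}\Big(\sum_{P\in\D_j}t_P+\sum_{\gamma\in\Gamma}\sum_{\substack{P,Q\in\D_j\\P\ne Q}}t^\gamma_{P,Q}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The sequence $\tau(E_jf,E_jg)$ tends to $\tau(f,g)$ as $j\to\infty$ by Lemma \ref{lem:cont}. It tends to $0$ as $j\to-\infty$, being $O(2^{jd}\Norm f1\Norm g1)$ by \eqref{eq:cubes}. So $\tau(f,g)$ is the sum of its increments
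\begin{equation*}
\tau(D_jf,D_jg)+\tau(E_jf,D_jg)+\tau(D_jf,E_jg).
\end{equation*}
The first term is $\sum_P\tau(D_Pf,D_Pg)+\sum_{P\ne Q}t^{(1,1)}_{P,Q}$. The second is a finite sum, over $Q\in\D_j$, of
\begin{equation*}
\sum_{P\in\D_j}\ave f_P\,\tau(1_P,D_Qg)=\ave f_Q\,\tau(1,D_Qg)+\sum_{P\ne Q}t^{(0,1)}_{P,Q},
\end{equation*}
where we used \eqref{eq:T1sum}, and $\tau(1,D_Qg)=\pair{D_Qb_1}g$ by (a). The third term is symmetric to the second.
\end{proof}

\section{Estimates in a fixed dyadic system}\label{sec:est}

Write $\Norm{(f_j)}{L^p(\ell^2)}:=\Norm{(\sum_j\abs{f_j}^2)^{1/2}}p$ and $Mf:=\sup_j\abs{E_jf}$. We use the following classical inequalities, in which $1<p<\infty$.
\begin{itemize}
\item Burkholder \cite{Bur}: $\Norm Fp\lesssim\Norm{(\sum_j\abs{D_jF}^2)^{1/2}}p\lesssim\Norm Fp$ for $F\in L^p$ with values in a Hilbert space.
\item Doob and Stein \cite[Chapter IV]{Ste}: $\Norm{Mf}p\lesssim\Norm fp$ and $\Norm{(E_jf_j)}{L^p(\ell^2)}\lesssim\Norm{(f_j)}{L^p(\ell^2)}$.
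\item Fefferman \cite[Chapter I]{Gar}: $\abs{\pair bh}\lesssim\Norm b{\BMO(\D)}\Norm{(D_jh)}{L^1(\ell^2)}$ if $h$ is a finite sum of functions $D_Qh$. Here
\begin{equation*}
\Norm b{\BMO(\D)}^2:=\sup_{R\in\D}\frac1{\abs R}\sum_{Q\subseteq R}\Norm{D_Qb}2^2,
\end{equation*}
which is $\lesssim\Norm b\BMO^2$ by the John--Nirenberg inequality.
\end{itemize}
Applied to finite sums $h=\sum_Q\varepsilon_Q\lambda_QD_Qg$ with suitable $\abs{\varepsilon_Q}=1$, Fefferman's inequality gives, for any scalars $\lambda_Q$,
\begin{equation}\label{eq:Fef}
\sum_{Q\in\D}\abs{\lambda_Q\pair{D_Qb}g}\lesssim\Norm b{\BMO(\D)}\Big\|\Big(\sum_{Q\in\D}\abs{\lambda_QD_Qg}^2\Big)^{1/2}\Big\|_1.
\end{equation}
Burkholder's inequality gives
\begin{equation}\label{eq:sq}
\Norm{(\Delta^1_{j,k}f)_j}{L^p(\ell^2)}\lesssim\Norm fp,\qquad
\Norm{(\Delta^0_{j,k}f)_j}{L^p(\ell^2)}\lesssim\sqrt k\,\Norm fp.
\end{equation}
For the second bound, apply it to $F=(\Delta^0_{j,k}f)_{\abs j\le J}$ and then to $f$, and let $J\to\infty$. Indeed, $D_i\Delta^0_{j,k}$ equals $D_i$ for $k$ values of $j$ and is zero otherwise, so that $\abs{D_iF}^2\le k\abs{D_if}^2$.

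\begin{lemma}\label{lem:diag}
For $f\in L^p$, $g\in L^{p'}$ and $b\in\BMO$, we have
\begin{align*}
\sum_{P\in\D}\abs{\tau(D_Pf,D_Pg)}&\lesssim(\Norm\tau{wbp}+c_K)\Norm fp\Norm g{p'},\\
\sum_{P\in\D}\abs{\ave f_P\pair{D_Pb}g}&\lesssim\Norm b\BMO\Norm fp\Norm g{p'}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:cubes} for the children of $P$, the first sum is at most a multiple of $(\Norm\tau{wbp}+c_K)\sum_j\pair{E_j\abs{D_jf}}{\abs{D_jg}}$. By \eqref{eq:Fef}, the second is at most a multiple of $\Norm b\BMO\int Mf\cdot(\sum_j\abs{D_jg}^2)^{1/2}$. Now apply H\"older's inequality and the inequalities above.
\end{proof}

Distinct cubes of the same generation satisfy $Q=P+\ell(P)m$ for some $m\in\Z^d\setminus\{0\}$. The \emph{order} of $(P,Q)$ is the integer $k\ge2$ with $2^{k-3}<\abs m\le2^{k-2}$. Let $\mathscr P_k(S)$ be the set of pairs of order $k$ with $P^{(k)}=Q^{(k)}=S$.

\begin{lemma}\label{lem:off}
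Let $\gamma\in\Gamma$, $k\ge2$ and $S\in\D_j$. Then
\begin{equation}\label{eq:size}
\sum_{(P,Q)\in\mathscr P_k(S)}\abs{t^\gamma_{P,Q}}\lesssim\omega(2^{-k})\int_S(E_j\abs f+E_{j+k}\abs f)\abs g,
\end{equation}
where $E_{j+k}\abs f$ may be omitted if $\gamma=(1,1)$. Each term on the left is unchanged if $f$ and $g$ are replaced by $1_S\Delta^{\gamma_1}_{j,k}f$ and $1_S\Delta^{\gamma_2}_{j,k}g$. Moreover,
\begin{equation}\label{eq:off}
\sum_{S\in\D}\sum_{(P,Q)\in\mathscr P_k(S)}\abs{t^\gamma_{P,Q}}\lesssim\omega(2^{-k})\sqrt k\,\Norm fp\Norm g{p'}.
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:size} is symmetric in $f$ and $g$, so we may assume $\gamma_2=1$. We first show that
\begin{equation}\label{eq:coef}
\abs{t^\gamma_{P,Q}}\lesssim\omega(2^{-k})\abs S^{-1}\Norm{D^{\gamma_1}_{P,Q}f}1\Norm{D_Qg}1.
\end{equation}
If $k\ge3$, then $\abs{x-y}\ge2^{k-3}\ell(Q)=\ell(S)/8$ for $x\in Q$ and $y\in P$. Going from $x$ to $z_Q$ in four steps of length at most $\ell(Q)/8$, we obtain
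\begin{equation}\label{eq:osc}
\abs{K(x,y)-K(z_Q,y)}\lesssim\omega(2^{-k})\abs S^{-1}.
\end{equation}
Since $\int D_Qg=0$, this gives \eqref{eq:coef}. If $k=2$, then \eqref{eq:kernel} for the children of $P$ and $Q$ gives \eqref{eq:coef} with $c_K$ in place of $\omega(\frac14)$. But we may take $c_K\le5\omega(\frac14)$, as is seen by summing the increments of $K(x_n,y)\to0$ along $x_n=y+(\frac54)^n(x-y)$, $n\ge0$.

Now insert
\begin{equation*}
\Norm{D_Pf}1\le2\int_P\abs f,\qquad\Norm{D^0_{P,Q}f}1\le\int_P\abs f+\int_Q\abs f,\qquad\Norm{D_Qg}1\le2\int_Q\abs g
\end{equation*}
into \eqref{eq:coef}, and sum over all $P,Q\subseteq S$ in $\D_{j+k}$. The terms with $\int_P\abs f$ give $\int_S(E_j\abs f)\abs g$. Those with $\int_Q\abs f$ give $\int_S(E_{j+k}\abs f)\abs g$, since there are $\abs S/\abs Q$ cubes $P$. This proves \eqref{eq:size}.

The invariance holds because $D_Pf=D_PD_{j+k}f$, while $\ave f_P-\ave f_Q$ depends only on $1_SE_{j+k}f$ and is unaffected by subtracting the constant $\ave f_S$. We may thus apply \eqref{eq:size} to $F_j:=\Delta^{\gamma_1}_{j,k}f$ and $G_j:=\Delta^{\gamma_2}_{j,k}g$. By Stein's inequality, the left side of \eqref{eq:off} is at most a multiple of
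\begin{equation*}
\omega(2^{-k})\sum_j\pair{(E_j+E_{j+k})\abs{F_j}}{\abs{G_j}}
\lesssim\omega(2^{-k})\Norm{(F_j)}{L^p(\ell^2)}\Norm{(G_j)}{L^{p'}(\ell^2)}.
\end{equation*}
Since $\gamma_2=1$, the bounds \eqref{eq:sq} complete the proof.
\end{proof}

\section{Averaging, and conclusion of the proof of Theorem \ref{thm:main}}\label{sec:concl}

Label the cubes by $(j,n)$ as in \eqref{eq:grid}, so that the terms of \eqref{eq:BCR} have an index set independent of $\theta$. A term of generation $j$ is a finite sum of products of means of $f,g,b_1,b_2$ over cubes translated by $u_j$, and of values of $\tau$ on indicators of such cubes. By Lemma \ref{lem:cont} it is a continuous function of $u_j$, and hence a random variable.

For a pair $P$, $Q=P+\ell(P)m$ in $\D_j$ of order $k$, put
\begin{equation*}
w_{P,Q}:=1_{\{P^{(k)}=Q^{(k)}\}}\prod_{i=1}^d(1-2^{-k}\abs{m_i})^{-1}\le(4/3)^d.
\end{equation*}
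We have $u_{j-k}=u_j+2^{-j}\nu$, where $\nu:=\sum_{l=0}^{k-1}2^l\theta_{j-l}$ is uniformly distributed on $\{0,\dots,2^k-1\}^d$ and independent of $u_j$. If $P$ has label $n$, then $P^{(k)}=Q^{(k)}$ means that
\begin{equation*}
\lfloor2^{-k}(n_i-\nu_i)\rfloor=\lfloor2^{-k}(n_i+m_i-\nu_i)\rfloor\qquad(i=1,\dots,d).
\end{equation*}
The $i$th condition holds for $2^k-\abs{m_i}$ values of $\nu_i$. So $w_{P,Q}$ has mean $1$ and is independent of $u_j$, whence
\begin{equation}\label{eq:indep}
\E\,t^\gamma_{P,Q}=\E(w_{P,Q}t^\gamma_{P,Q}),\qquad\E\abs{t^\gamma_{P,Q}}=\E(w_{P,Q}\abs{t^\gamma_{P,Q}}).
\end{equation}
Define
\begin{equation*}
\pair{A_\D^{(\gamma,k)}f}g:=\sum_{S\in\D}\frac1{\omega(2^{-k})}\sum_{(P,Q)\in\mathscr P_k(S)}w_{P,Q}t^\gamma_{P,Q}.
\end{equation*}
If $\omega(2^{-k})=0$, all these $t^\gamma_{P,Q}$ vanish by \eqref{eq:size}, and we put $A_\D^{(\gamma,k)}:=0$. By Lemma \ref{lem:off}, $A_\D^{(\gamma,k)}$ is a shift in the sense of Definition \ref{def:shift}, with norm $\lesssim\sqrt k$ on $L^p$.

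Since $\sum_{k\ge2}\omega(2^{-k})\sqrt k\lesssim\Norm\omega{\Dini^{1/2}}$, the series over $k$ in \eqref{eq:main} converges absolutely and uniformly in $\D$. Moreover, Lemmas \ref{lem:diag} and \ref{lem:off} give, for every $\D$,
\begin{equation}\label{eq:total}
\sum_P\abs{t_P}+\sum_\gamma\sum_{P,Q}w_{P,Q}\abs{t^\gamma_{P,Q}}\lesssim C_\tau\Norm fp\Norm g{p'},
\end{equation}
where $C_\tau:=\Norm\tau{wbp}+c_K+\Norm{b_1}\BMO+\Norm{b_2}\BMO+\Norm\omega{\Dini^{1/2}}$. The right side of \eqref{eq:main} is
\begin{equation}\label{eq:form}
\E\Big(\sum_Pt_P+\sum_\gamma\sum_{P,Q}w_{P,Q}t^\gamma_{P,Q}\Big),
\end{equation}
so it is a bounded bilinear form on $L^p\times L^{p'}$. Let $T$ be the operator of this form. Then \eqref{eq:main} holds by definition.

It remains to compare $T$ with $\tau$. Let $f,g\in\I$. By \eqref{eq:indep} and \eqref{eq:total}, the expectations of the absolute values of all terms in \eqref{eq:BCR} have a finite sum. By Fubini's theorem we may take the expectation of \eqref{eq:BCR} term by term, insert the weights by \eqref{eq:indep}, and move the expectation outside again. This shows that $\tau(f,g)$ equals \eqref{eq:form}, that is, $\tau(f,g)=\pair{Tf}g$.

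Thus (4) implies (1). As $\I$ is dense in $L^p$ and $L^{p'}$, the operator in (1) is unique, and Theorem \ref{thm:main} is proved.\qed

\begin{remark}
We used only that $w_{P,Q}\ge0$ is uniformly bounded, vanishes unless $P^{(k)}=Q^{(k)}$, and is a function of $\nu$ with mean $1$. The weight $2^d\,1_{\{P\subseteq\frac12P^{(k)}\}}$ has these properties too: the cube $\frac12P^{(k)}$ contains a fraction $2^{-d}$ of the possible positions of $P$, and it lies at distance $2^{k-2}\ell(P)\ge\abs m\ell(P)$ from the complement of $P^{(k)}$. This choice restricts the sums to the good cubes of \cite{GH}. With it, the same proof gives \eqref{eq:main} for the very shifts of \cite{H24}, normalised by the factor $2^d$.
\end{remark}

\section{On an extension to the classical Dini condition}\label{sec:Dini}

The exponent $\frac12$ was used only to sum \eqref{eq:off} over $k$. It can be removed by estimating all orders $N\le k<2N$ together. Grouping into such blocks is the device behind Li's theorem \cite{Li}. To apply it here, we regard the off-diagonal terms as paraproducts with symbol $K(\cdot,y)$.

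\begin{theorem}
Theorem \ref{thm:main} remains true if only $\Norm\omega\Dini<\infty$.
\end{theorem}

\begin{proof}
We claim that, for $N\ge3$ and every $\D$,
\begin{equation}\label{eq:block}
\sum_{S\in\D}\sum_{k=N}^{2N-1}\sum_{(P,Q)\in\mathscr P_k(S)}\abs{t^\gamma_{P,Q}}\lesssim N\omega(2^{-N})\Norm fp\Norm g{p'}.
\end{equation}
Since $N\omega(2^{-N})\le2\sum_{N/2<k\le N}\omega(2^{-k})$, the sum of $N\omega(2^{-N})$ over $N=3,6,12,\dots$ is $\lesssim\Norm\omega\Dini$. Together with \eqref{eq:off} for $k=2$, the claim therefore gives \eqref{eq:total} with $\Norm\omega\Dini$ in the constant, and the absolute and uniform convergence in $k$. The rest of the proof is unchanged.

To prove \eqref{eq:block}, assume $\gamma_2=1$ by symmetry, and fix $S\in\D_j$ and $y\in S$. Let $\mathscr Q_y$ be the finite set of cubes $Q$ such that $(P,Q)\in\mathscr P_k(S)$ for some $k\in[N,2N)$ and some $P\ni y$. Both $k$ and $P$ are determined by $Q$ and $y$. Put
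\begin{equation*}
b_y:=\sum_{Q\in\mathscr Q_y}D_QK(\cdot,y),\qquad\lambda_Q(y):=D^{\gamma_1}_{P,Q}f(y),
\end{equation*}
so that $t^\gamma_{P,Q}=\int_P\lambda_Q(y)\pair{D_Qb_y}g\ud y$. By \eqref{eq:osc} and orthogonality, every $Q^*\in\mathscr Q_y$ satisfies
\begin{equation*}
\sum_{Q\subseteq Q^*}\Norm{D_Qb_y}2^2\le\int_{Q^*}\abs{K(x,y)-K(z_{Q^*},y)}^2\ud x\lesssim\big(\omega(2^{-N})/\abs S\big)^2\abs{Q^*}.
\end{equation*}
Summing over the maximal cubes of $\mathscr Q_y$ inside any $R\in\D$, we obtain
\begin{equation*}
\Norm{b_y}{\BMO(\D)}\lesssim\omega(2^{-N})/\abs S.
\end{equation*}

Let $U_j:=M(\Delta^0_{j,2N}f)$ and $V_j:=(\sum_{k=N}^{2N-1}\abs{D_{j+k}g}^2)^{1/2}$. For $0\le k\le2N$ we have $\abs{(E_{j+k}-E_j)f}\le U_j$. Hence $\abs{\lambda_Q(y)}\le2U_j(y)+U_j(x)$ for $x\in Q$. Applying \eqref{eq:Fef} for each $y$, we find that the contribution of $S$ to \eqref{eq:block} is at most a multiple of
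\begin{equation*}
\frac{\omega(2^{-N})}{\abs S}\int_S\int_S\big(U_j(y)+U_j(x)\big)V_j(x)\ud x\ud y=\omega(2^{-N})\int_S(E_jU_j+U_j)V_j.
\end{equation*}
By Stein's inequality, the sum over $S$ is $\lesssim\omega(2^{-N})\Norm{(U_j)}{L^p(\ell^2)}\Norm{(V_j)}{L^{p'}(\ell^2)}$. The Fefferman--Stein inequality $\Norm{(Mf_j)}{L^p(\ell^2)}\lesssim\Norm{(f_j)}{L^p(\ell^2)}$ of \cite{FS} and \eqref{eq:sq} give $\Norm{(U_j)}{L^p(\ell^2)}\lesssim\sqrt N\Norm fp$. Since $\sum_jV_j^2=N\sum_i\abs{D_ig}^2$, we also have $\Norm{(V_j)}{L^{p'}(\ell^2)}\lesssim\sqrt N\Norm g{p'}$. This proves \eqref{eq:block}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMV}
E.~Airta, H.~Martikainen, and E.~Vuorinen.
Modern singular integral theory with mild kernel regularity.
Preprint, arXiv:2006.05807, 2020.

\bibitem{BCR}
G.~Beylkin, R.~Coifman, and V.~Rokhlin.
Fast wavelet transforms and numerical algorithms. I.
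{\em Comm. Pure Appl. Math.}, 44(2):141--183, 1991.

\bibitem{Bur}
D.~L. Burkholder.
Sharp inequalities for martingales and stochastic integrals.
{\em Ast\'erisque}, 157--158:75--94, 1988.

\bibitem{DJ}
G.~David and J.-L. Journ\'e.
A boundedness criterion for generalized Calder\'on--Zygmund operators.
{\em Ann. of Math. (2)}, 120(2):371--397, 1984.

\bibitem{FS}
C.~Fefferman and E.~M. Stein.
Some maximal inequalities.
{\em Amer. J. Math.}, 93:107--115, 1971.

\bibitem{Fig}
T.~Figiel.
Singular integral operators: a martingale approach.
In {\em Geometry of Banach spaces (Strobl, 1989)}, pages 95--110. Cambridge Univ. Press, 1990.

\bibitem{Gar}
A.~M. Garsia.
{\em Martingale inequalities: seminar notes on recent progress}.
W.~A. Benjamin, 1973.

\bibitem{GH}
A.~Grau de la Herr\'an and T.~Hyt\"onen.
Dyadic representation and boundedness of nonhomogeneous Calder\'on--Zygmund operators with mild kernel regularity.
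{\em Michigan Math. J.}, 67(4):757--786, 2018.

\bibitem{H12}
T.~Hyt\"onen.
The sharp weighted bound for general Calder\'on--Zygmund operators.
{\em Ann. of Math. (2)}, 175(3):1473--1506, 2012.

\bibitem{H24}
T.~Hyt\"onen.
On the sense of convergence in the dyadic representation theorem.
Preprint, arXiv:2401.00491, 2024.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis.
{\em Analysis in Banach spaces. Vol. III. Harmonic analysis and spectral theory}.
Springer, 2023.

\bibitem{Li}
K.~Li.
The $T1$ theorem under Dini regularity.
Preprint, arXiv:2611.30870, 2026.

\bibitem{Mey}
Y.~Meyer.
Les nouveaux op\'erateurs de Calder\'on--Zygmund.
{\em Ast\'erisque}, 131:237--254, 1985.

\bibitem{NTV}
F.~Nazarov, S.~Treil, and A.~Volberg.
The $Tb$-theorem on non-homogeneous spaces.
{\em Acta Math.}, 190(2):151--239, 2003.

\bibitem{Pet}
S.~Petermichl.
Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol.
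{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 330(6):455--460, 2000.

\bibitem{Ste}
E.~M. Stein.
{\em Topics in harmonic analysis related to the Littlewood--Paley theory}.
Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
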